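\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,titlesec}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\z}{\zeta}
\newcommand{\e}{\varepsilon}
\newcommand{\BMOA}{\mathbf{BMOA}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}

\titleformat{\section}{\normalfont\scshape\centering}{\thesection}{1em}{}

\begin{document}
\title{\textbf{Generalized Ces\`aro operators: essential spectra and sharp spectral stability}}
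\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the essential spectrum and the Fredholm index of every bounded generalized Ces\`aro operator $T_g$ on the Hardy and standard weighted Bergman spaces. The essential spectrum is a union of circles through the origin, the spectrum is the union of the corresponding disks, and we identify all configurations which occur. It follows that passing from $T_g$ to $T_{g+h}$ moves both sets by at most the spectral radius of $T_h$ in the Hausdorff metric. This strengthens the theorem of Limani and Malman that a quasi-nilpotent $T_h$ leaves the spectrum unchanged. For $\lambda\neq0$, such a perturbation also preserves closedness of the range of $T_g-\lambda I$, a property which we characterize on the Bergman spaces by an isoperimetric inequality.
\end{abstract}

\section{Introduction}

An analytic function $g$ in the unit disk $\D$ induces the generalized Ces\`aro operator
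$$T_gf(z)=\int_0^z f(v)g'(v)\,dv,\qquad z\in\D .$$
In this paper $0<p<\infty$, and $T_g$ acts on a space $X$ which is either the Hardy space $H^p$ or a weighted Bergman space $L^{p,\alpha}_a$, $\alpha>-1$. To treat the two cases together we write $\|f\|^p=\int|f|^p\,d\mu$, where
$$d\mu=dm,\ \ s=1\quad\text{for }H^p,\qquad d\mu=(1-|z|^2)^\alpha dA,\ \ s=\alpha+2\quad\text{for }L^{p,\alpha}_a,$$
and we set $\gamma=s/p$. Here $m$ is normalized length on the unit circle $\T$ and $A$ is normalized area. We call $g$ a \emph{symbol} if $T_g$ is bounded on $X$. The symbols form the space $\BMOA$ in the Hardy case and the Bloch space $\B$ in the Bergman case, and $\|T_g\|$ is comparable to the corresponding seminorm of $g$ (see \cite{AS1,ACi,AS2,AC}).

Our aim is to describe the Fredholm theory of $T_g$ for an arbitrary symbol, and to find out how it reacts to a change of symbol.

Invertibility is governed by a condition on the weight $|e^g|^p$. By a \emph{box} we mean a set
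$$S=S(\xi,\delta)=\{z\in\overline\D:|z-\xi|<\delta\},\qquad \xi\in\T,\ 0<\delta\le1,$$
and we put $z_S=(1-\delta)\xi$. Note that $\mu(S)\simeq\delta^s$. The next result is due to Aleman and Pel\'aez for the Hardy spaces. For the Bergman spaces it combines work of Aleman and Constantin with work of Aleman, Pott and Reguera.

\begin{thm}[Theorem C of \cite{APe}, Theorem A of \cite{AC}, Corollary 4.6 of \cite{APR}]\label{resolvent}
Let $g$ be a symbol. Then $I-T_g$ is invertible on $X$ if and only if there is a constant $C$ such that
\begin{equation}\label{box}
\int_S|e^g|^p\,d\mu\le C\delta^s|e^{g(z_S)}|^p
\end{equation}
for all boxes $S=S(\xi,\delta)$.
\end{thm}

The condition is usually written as a reverse Jensen inequality, that is, as the $\mathcal A_\infty$-condition for $|e^g|^p$ or the $B_\infty$-condition for $(1-|z|^2)^\alpha|e^g|^p$ (see \cite[Section 1]{LM}). It takes the form \eqref{box} because the mean of $g$ over $S$ is $g(z_S)+O(1)$, and the area mean of $\log(1-|z|^2)$ over $S$ is $\log\delta+O(1)$.

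Limani and Malman combined Theorem \ref{resolvent} with H\"older's inequality to study the spectrum $\sigma(T_g)$. They showed that it is star-shaped and contains certain sectors. For quasi-nilpotent operators, meaning those with spectrum $\{0\}$, they proved the following.

\begin{thm}[\cite{LM}]\label{LMthm}
Let $g$ and $h$ be symbols.
\begin{enumerate}[(i)]
\item If $T_h$ is quasi-nilpotent on $X$, then $\sigma(T_{g+h})=\sigma(T_g)$.
\item $T_h$ is quasi-nilpotent on $H^p$ if and only if $h$ belongs to the closure of $H^\infty$ in $\BMOA$.
\end{enumerate}
\end{thm}

The Bergman analogue of (ii), conjectured in \cite{LM}, was disproved by Limani and Nicolau \cite{LN}, who described the relevant symbols by a condition of sublinear hyperbolic growth. A characterization of the closure of $H^\infty$ in $\B$ is given in a recent preprint of Hu and Zhou \cite{HZ}.

Much less is known about the interior structure of the spectrum. To our knowledge, the essential spectrum and the index have been computed only for special symbols, essentially those with rational derivative. We refer to Young \cite{Y1,Y2}, Albrecht, Miller and Neumann \cite{AMN}, and Aleman and Persson \cite{APer}. See also \cite{AC} for the spectrum when $g'$ is a Cauchy transform. In the rational case each pole of $g'$ on $\T$ contributes one circle to the essential spectrum. We will see what replaces the poles in general. Section \ref{results} contains the statements and a discussion, and Section \ref{proofs} contains the proofs.

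\section{Main results}\label{results}

Let $\sigma_e(T)$ be the set of $\lambda\in\C$ for which $T-\lambda I$ is not Fredholm, let $r(T)=\max\{|\lambda|:\lambda\in\sigma(T)\}$, and let $d_H$ be the Hausdorff distance between compact subsets of $\C$. We begin with the stability theorem.

\begin{thmletter}\label{stab}
Let $X=H^p$ or $X=L^{p,\alpha}_a$, $0<p<\infty$. For all symbols $g$ and $h$,
$$d_H\big(\sigma(T_{g+h}),\sigma(T_g)\big)\le r(T_h),\qquad d_H\big(\sigma_e(T_{g+h}),\sigma_e(T_g)\big)\le r(T_h).$$
If $\dist(\lambda,\sigma_e(T_g))>r(T_h)$, then $\ind(T_{g+h}-\lambda I)=\ind(T_g-\lambda I)$.
\end{thmletter}

Both inequalities become equalities for $g=0$. Theorem \ref{LMthm}(i) is the case $r(T_h)=0$ of the first one. The other assertions do not follow from classical perturbation theory even in that case, since a quasi-nilpotent $T_h$ need not be compact and need not commute with $T_g$. The theorem also shows that $g\mapsto r(T_g)$ is a seminorm, and that both spectra are Lipschitz functions of the symbol.

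Theorem \ref{stab} will be deduced from an exact description of the two spectra, for which we need some notation. Given a finite set $Z\subset\T$, call a box $S(\xi,\delta)$ \emph{$Z$-admissible} if $|\xi-\z|\ge4\delta$ for all $\z\in Z$. Let $\W_Z$ be the class of symbols which satisfy \eqref{box} uniformly over $Z$-admissible boxes, and let $\W_*$ be the union of all the classes $\W_Z$. Put
$$N_*(g)=\inf\{t>0:g/t\in\W_*\}.$$
For $\z\in\T$, let $N_\z(g)$ be the infimum of the real numbers $b$, of either sign, for which there is a constant $C$ with
$$\Re\big(g(r'\z)-g(r\z)\big)\le b\gamma\log\frac{1-r}{1-r'}+C,\qquad 0\le r\le r'<1 .$$
This is an exponent of Bohl type. Similar indices of weights appear in the Fredholm theory of Toeplitz operators \cite{BK}. We show in Lemma \ref{classes} that all these functionals are finite and sublinear. Hence there are unique non-empty compact convex sets $K_*(g),K_\z(g)\subset\C$ such that
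$$N_*(tg)=\max_{a\in K_*(g)}\Re(ta),\qquad N_\z(tg)=\max_{a\in K_\z(g)}\Re(ta),\qquad t\in\C.$$
Finally, let $D(a)=\{\lambda:|\lambda-a/2|\le|a|/2\}$ be the disk with diameter $[0,a]$.

\begin{thmletter}\label{picture}
Let $g$ be a symbol and $E(g)=K_*(g)\cup\bigcup_{\z\in\T}K_\z(g)$.
\begin{enumerate}[(i)]
\item We have $0\in K_*(g)$, and each neighbourhood of $K_*(g)$ contains $K_\z(g)$ for all but finitely many $\z$. In particular, $E(g)$ is compact.
\item The spectrum and the essential spectrum are
$$\sigma(T_g)=\bigcup_{a\in E(g)}D(a),\qquad \sigma_e(T_g)=\bigcup_{a\in E(g)}\partial D(a).$$
\item If $\lambda\notin\sigma_e(T_g)$, then
$$\ind(T_g-\lambda I)=-\#\{\z\in\T:\lambda\in D(a)\text{ for all }a\in K_\z(g)\}.$$
\end{enumerate}
\end{thmletter}

For $g(z)=-\log(1-z)$ we have $K_1(g)=\{p/s\}$ and all the other sets equal $\{0\}$, which gives the familiar picture of the Ces\`aro operator. It was observed in \cite{LM} that in all computed examples a non-trivial spectrum contains a disk with the origin on its boundary. By (ii), every spectrum is a union of such disks. The circle $\partial D(a)$ meets the open ray $\{te^{i\theta}:t>0\}$ exactly when $\Re(ae^{-i\theta})>0$, so we also obtain a sharper form of the test with two orthogonal lines in \cite{LM}.

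\begin{cor*}
Suppose that $\sigma_e(T_g)$ misses three open rays from the origin which are not contained in a closed half-plane. Then $T_g$ is quasi-nilpotent. If $X=H^p$, then $g$ belongs to the closure of $H^\infty$ in $\BMOA$.
\end{cor*}

Multiples of $\log(1-z)$ show that two rays are never enough. Our next result says that Theorem \ref{picture} lists all restrictions on the spectrum, the essential spectrum and the index.

\begin{thmletter}\label{inverse}
Let $K_0,K_1,\dots$ be non-empty compact convex subsets of $\C$ such that $0\in K_0$ and $\max_{a\in K_j}\dist(a,K_0)\to0$. Then there are $g\in\BMOA$ and distinct points $\z_1,\z_2,\ldots\in\T$ such that $K_*(g)=K_0$, $K_{\z_j}(g)=K_j$ for $j\ge1$, and $K_\z(g)\subset K_0$ for all other $\z$. In particular, the spectra of generalized Ces\`aro operators on $X$ are exactly the sets $\bigcup_{a\in E}D(a)$ with $E$ compact and non-empty.
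\end{thmletter}

For instance, taking $K_0=\{0\}$, $K_1=[1,2]$ and $K_j=\{0\}$ for $j\ge2$ gives a solid crescent as essential spectrum, with index $-1$ in the disk it encloses.

The last result concerns closed range without the assumption of finite codimension. Divide $\D$ into the cells $Q_0=\{|z|<1/2\}$ and
$$\{z:2^{-n-1}<1-|z|\le2^{-n},\ 2\pi j2^{-n}\le\arg z<2\pi(j+1)2^{-n}\},$$
where $n\ge1$ and $0\le j<2^n$. Two cells are neighbours if their closures meet. For a family $\E$ of cells, $\partial\E$ consists of the members of $\E$ which have a neighbour outside $\E$.

\begin{thmletter}\label{closed}
Let $g$ be a symbol and $\lambda\ne0$.
\begin{enumerate}[(i)]
\item The operator $T_g-\lambda I$ has closed range on $L^{p,\alpha}_a$ if and only if there is a constant $C$ such that
\begin{equation}\label{iso}
\sum_{Q\in\E}\int_Q|e^{g/\lambda}|^p\,d\mu\le C\sum_{Q\in\partial\E}\int_Q|e^{g/\lambda}|^p\,d\mu
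\end{equation}
for every finite family $\E$ of cells with $Q_0\notin\E$.
\item Let $X=H^p$ or $X=L^{p,\alpha}_a$, and let $T_h$ be quasi-nilpotent. If $T_g-\lambda I$ has closed range, then so has $T_{g+h}-\lambda I$, and the two ranges have the same codimension in $\{0,1,\dots,\infty\}$.
\end{enumerate}
\end{thmletter}

Since $T_g-\lambda I$ is injective, (ii) shows that the non-zero approximate point spectrum is stable as well. On the Bergman spaces this cannot be obtained by approximating $h$ with bounded symbols, in view of the counterexample in \cite{LN}. We do not prove a Hardy space version of (i).

\begin{problem*}
Characterize, in terms of $|e^g|^p$, the symbols for which $I-T_g$ has closed range of infinite codimension in $H^p$.
\end{problem*}

\section{Proofs}\label{proofs}

Implied constants may depend on $X$ and on the symbols. The open mapping theorem and Neumann series are available also for $p<1$. Write $A_g=I-T_g$, so that $T_g-\lambda I=-\lambda A_{g/\lambda}$. For every analytic $f$,
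\begin{equation}\label{ode}
A_gf(0)=f(0),\qquad (A_gf)'=f'-g'f=e^g(e^{-g}f)'.
\end{equation}
Thus $A_g$ is injective on the space of all analytic functions in $\D$, and it has closed range in $X$ exactly when it is bounded below. Since $A_ge^g$ is constant, Theorem \ref{resolvent} shows that $e^g\in X$ for $g\in\W_\emptyset$.

We will use the Littlewood--Paley estimate
\begin{equation}\label{LP}
\|f\|\simeq|f(0)|+\|f'\|_Y,
\end{equation}
valid for all analytic $f$ and all $p>0$ (see \cite{Pav} and \cite{AC}). Here
$$\|u\|_Y^p=\int_\T\Big(\int_0^1|u(r\xi)|^2(1-r)\,dr\Big)^{p/2}dm(\xi)\quad\text{or}\quad\|u\|_Y^p=\int_\D|u|^p(1-|z|)^p\,d\mu$$
in the Hardy and the Bergman case, respectively.

Let $\beta$ be the hyperbolic distance, with length element $|dz|/(1-|z|^2)$, and let $\Delta(z,R)$ be the closed hyperbolic disk. Symbols are Lipschitz with respect to $\beta$, so the weight $w=|e^g|^p$ has comparable values at points a bounded distance apart. For $S=S(\xi,\delta)$ put $W(S)=\delta^sw(z_S)$. When a point $\z\in\T$ is fixed, we write
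$$S_k=S(\z,2^{-k}),\qquad z_k=(1-2^{-k})\z,\qquad W_k=W(S_k),\qquad k\ge0 .$$
Then $W_k\simeq W_{k+1}$, and the definition of $N_\z$ gives
\begin{align}
N_\z(g)<1&\iff W_n\lesssim\theta^{n-k}W_k\ \text{ for some }\theta\in(0,1)\text{ and all }k\le n,\label{decay}\\
N_\z(-g)<-1&\iff W_k\lesssim\theta^{n-k}W_n\ \text{ for some }\theta\in(0,1)\text{ and all }k\le n.\label{growth}
\end{align}
The set $S_k\setminus S_{k+1}$ contains a box of radius $2^{-k-2}$, over which the $\mu$-mean of $g$ is $g(z_k)+O(1)$. Jensen's inequality therefore yields
\begin{equation}\label{jensen}
W_k\lesssim\int_{S_k\setminus S_{k+1}}w\,d\mu .
\end{equation}
For fixed $0<c\le1/2$, a box $S(\xi,\delta)$ is covered by a bounded number of boxes of radius $c\delta$ centred within $2\delta$ of $\xi$, together with a disk $\Delta(z_S,R)$, $R=R(c)$. So membership in $\W_Z$ need only be tested on small boxes. Covering $S_k\setminus S_{k+1}$ in the same way, we see that \eqref{jensen} can be reversed for large $k$ if $g\in\W_*$.

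The first lemma describes how the classes $\W_Z$ are related. The use of H\"older's inequality in part (iii) comes from \cite{LM}. Put $\psi_Z(z)=-\sum_{\z\in Z}\log(1-\bar\z z)$.

\begin{lemma}\label{classes}
Let $Z\subset\T$ be finite.
\begin{enumerate}[(i)]
\item $g\in\W_Z$ if and only if $g\in\W_*$ and $N_\z(g)<1$ for all $\z\notin Z$.
\item If $g\in\W_Z$, then $g-M\psi_Z\in\W_\emptyset$ for all large $M$.
\item The functionals $N_*$ and $N_\z$ are finite, subadditive and positively homogeneous, and $\W_*=\{g:N_*(g)<1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g\in\W_Z$ and $\z\notin Z$. For large $n$ the box $S_n$ is $Z$-admissible, so by \eqref{jensen} the tails $\tau_n=\sum_{k\ge n}W_k$ are finite and satisfy $\tau_n\le CW_n=C(\tau_n-\tau_{n+1})$. Hence $\tau_{n+1}\le\theta\tau_n$ with $\theta<1$, and $W_n\le\tau_n\lesssim\theta^{n-k}W_k$ for $k\le n$. By \eqref{decay}, $N_\z(g)<1$.

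For the converse we remove points one at a time. It suffices to show that $g\in\W_{Z\cup\{\z\}}$ and $N_\z(g)<1$ imply $g\in\W_Z$. Let $S=S(\xi,\delta)$ be small and $Z$-admissible. If $|\xi-\z|\ge4\delta$, then \eqref{box} holds by assumption. Otherwise $S\subset S_n$ with $2^{-n}\simeq\delta$, and the reverse of \eqref{jensen} together with \eqref{decay} gives
$$\int_Sw\,d\mu\lesssim\sum_{k\ge n}W_k\lesssim W_n\simeq W(S).$$

(ii) The oscillation of $\psi_Z$ on $Z$-admissible boxes is bounded, so $\W_Z$ is invariant under addition of multiples of $\psi_Z$. For $\z\in Z$ we have $N_\z(g-M\psi_Z)=N_\z(g)-M/\gamma$. Now apply (i).

(iii) The claims about $N_\z$ are immediate from the definition and the Bloch condition. By H\"older's inequality, a convex combination of members of $\W_Z$ and $\W_{Z'}$ lies in $\W_{Z\cup Z'}$, so $\W_*$ is convex. By Theorem \ref{resolvent}, $\W_\emptyset$ is an open neighbourhood of $0$ in the space of symbols. By (ii) and its proof, $\W_Z=\W_\emptyset+\mathbb R\psi_Z$ is open too. Thus $\W_*$ is an open convex neighbourhood of $0$, and $N_*$ is its Minkowski functional.
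\end{proof}

To draw conclusions from a lower bound for $A_g$, we need analytic test functions which imitate $e^g$ on a box and are small elsewhere. We use the classical splitting of singularities by a Cauchy integral, along an arc on which $g$ grows slowly. The functions obtained need not belong to $X$, although their images under $A_g$ do.

\begin{lemma}\label{cutoff}
Let $g$ be a symbol. For each box $S=S(\xi,\delta)$ with $\delta\le1/4$ there are a box $\Omega_S=S(\xi,\rho)$, $\delta\le\rho\le2\delta$, and an analytic function $f_S$ in $\D$ such that
$$\int|f_S-e^g1_{\Omega_S}|^p\,d\mu+\|A_gf_S\|^p\lesssim W(S).$$
A linear combination of such functions $f_S$ belongs to $X$ whenever it belongs to $L^p(\mu)$.
\end{lemma}

\begin{proof}
Subtracting a constant from $g$ rescales $e^g$ and leaves $A_g$ unchanged, so assume that $g(z_S)=0$. Fix $0<\eta<\min(1,\gamma)$ and an integer $L>\gamma$. For $\rho\in[\delta,2\delta]$, let $\Gamma=\{z\in\D:|z-\xi|=\rho\}$, let $\xi_\pm\in\T$ be its endpoints, and put $d(z)=\min_\pm|z-\xi_\pm|$. On $\Gamma$ we have $d(z)\simeq1-|z|$.

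We first choose $\rho$. Let $\varphi$ be an automorphism of $\D$ with $\varphi(0)=z_S$, and let $G=g\circ\varphi$. Makarov's moment estimate \cite[Theorem 8.9]{Pom} gives
$$\int_\T|G(rv)|^4\,dm(v)\lesssim\|g\|_\B^4\log^2\frac1{1-r^2}.$$
So the function $\sum_{k\ge1}k^{-7/2}|G((1-2^{-k})v)|^4$ has integral $O(1)$ over $\T$. The image of $m$ under $\varphi$ is comparable to $m/\delta$ on $\T\cap S(\xi,2\delta)$. By Chebyshev's inequality we can choose $\rho$ so that the sum is $O(1)$ at both points $\varphi^{-1}(\xi_\pm)$. Each point of $\Gamma$ lies within a bounded hyperbolic distance of one of the geodesic rays from $z_S$ to $\xi_\pm$. Hence $|g(z)|\lesssim1+\beta(z,z_S)^{7/8}$ on $\Gamma$. Since $\beta(z,z_S)\le\frac12\log(\delta/d(z))+O(1)$ there, we get
\begin{equation}\label{slow}
|e^{g(z)}|\lesssim(\delta/d(z))^\eta\qquad\text{if }\beta(z,\Gamma)\le1.
\end{equation}

Let $b(z)=\delta^L(1-\bar z_Sz)^{-L}$, so that $|b|\simeq1$ on the set in \eqref{slow}. Orient $\Gamma$ counterclockwise about $\xi$ and define, on $\D\setminus\Gamma$,
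$$U(z)=\frac1{2\pi i}\int_\Gamma\frac{e^{g(v)}}{b(v)}\,\frac{dv}{v-z},\qquad f_S=e^g1_{\Omega_S}-bU .$$
The jumps of the two terms across $\Gamma$ cancel, so $f_S$ extends analytically to $\D$. We claim that
\begin{equation}\label{Uest}
|U(z)|+d(z)|U'(z)|\lesssim(\delta/d(z))^\eta,\qquad z\in\D\setminus\Gamma .
\end{equation}
Let $c>0$ be a small absolute constant. If $v\in\Gamma$ and $|v-z|\ge cd(z)$, then $|v-z|\gtrsim d(v)+d(z)$. Such points contribute to the left side of \eqref{Uest} at most a constant times
$$\int_0^\infty\Big(\frac\delta t\Big)^\eta\frac{dt}{t+d(z)}\simeq\Big(\frac\delta{d(z)}\Big)^\eta.$$
If the disk $|v-z|<cd(z)$ meets $\Gamma$, then its closure lies in the set in \eqref{slow}. By Cauchy's theorem we may replace the part of $\Gamma$ inside the disk by an arc of its boundary, and that arc contributes $O((\delta/d(z))^\eta)$. This proves \eqref{Uest}.

Put $\phi_\pm(z)=b(z)\delta^\eta(1-\bar\xi_\pm z)^{-\eta}$. Since $\eta p<s<Lp$, summation over dyadic annuli about $\xi_\pm$ gives $\|\phi_\pm\|^p\lesssim\delta^s$. By \eqref{Uest}, $|bU|\lesssim|\phi_+|+|\phi_-|$, which bounds the integral in the lemma. Next, $|b'|\lesssim|b|/d$, so off $\Gamma$
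$$|(A_gf_S)'|=|(bU)'-g'bU|\lesssim\sum_\pm\Big(|g'|+\frac1{|1-\bar\xi_\pm z|}\Big)|\phi_\pm| .$$
Both $g$ and $\log(1-\bar\xi_\pm z)$ are symbols. By \eqref{LP}, the right side therefore has $Y$-norm $\lesssim\|\phi_+\|+\|\phi_-\|\lesssim\delta^\gamma$. Also $|f_S(0)|\lesssim\delta^L\le\delta^\gamma$. Using \eqref{LP} again, we get $\|A_gf_S\|^p\lesssim\delta^s$.

The last assertion is trivial for Bergman spaces. In the Hardy case, the bound $|f_S|\lesssim|e^g|+|\phi_+|+|\phi_-|$ shows that $f_S\in H^q$ for small $q>0$, and Smirnov's theorem applies.
\end{proof}

We can now prove the Fredholm criterion on which the first two theorems rest.

\begin{prop}\label{fredholm}
The operator $A_g$ is Fredholm if and only if there is a finite set $Z\subset\T$ such that $g\in\W_Z$ and $N_\z(-g)<-1$ for all $\z\in Z$. In that case $\ind A_g=-\#Z$.
\end{prop}

\begin{proof}
\emph{Necessity.} Suppose that $A_g$ is Fredholm, hence bounded below. Let $Z$ be the set of $\z\in\T$ such that $\int_Sw\,d\mu=\infty$ for every box $S$ centred at $\z$.

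Take finitely many distinct points of $Z$, and boxes $S^j$ centred at them, so small that the sets $\Omega_{S^j}$ are disjoint. Suppose that $\sum c_jA_gf_{S^j}\in A_gX$. Injectivity on analytic functions gives $\sum c_jf_{S^j}\in X$. Then $\sum c_je^g1_{\Omega_{S^j}}\in L^p(\mu)$, which forces all $c_j=0$. So the elements $A_gf_{S^j}$ of $X$ are independent modulo the range, and
\begin{equation}\label{codim}
\#Z\le\dim(X/A_gX)<\infty .
\end{equation}

Let $S$ be $Z$-admissible, of radius at most $1/4$. The closure of $\Omega_S$ misses $Z$, so by compactness $w$ is integrable over $\Omega_S$. Hence $f_S\in X$, and
$$\int_Sw\,d\mu\lesssim\|f_S\|^p+W(S)\lesssim\|A_gf_S\|^p+W(S)\lesssim W(S).$$
Thus $g\in\W_Z$.

Now fix $\z\in Z$ and $l\ge2$ with $\overline{S_{l-1}}\cap Z=\{\z\}$. For $n\ge l+2$, the weight $w$ is integrable over $\Omega_{S_l}\setminus\Omega_{S_n}$, so $f_{S_l}-f_{S_n}\in X$. Applying the lower bound for $A_g$ to this function and using \eqref{jensen}, we find
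$$\sum_{k=l}^{n-2}W_k\lesssim\int_{S_l\setminus S_{n-1}}w\,d\mu\lesssim W_l+W_n .$$
The integral tends to infinity with $n$, and hence so does $W_n$. Consequently the partial sums $\Sigma_n=\sum_{k\le n}W_k$ satisfy $\Sigma_n\le CW_n$ for all $n$. Then $\Sigma_{n-1}\le\theta\Sigma_n$ with $\theta<1$, and $W_k\le\Sigma_k\le C\theta^{n-k}W_n$ for $k\le n$. By \eqref{growth}, $N_\z(-g)<-1$.

\emph{Sufficiency: the range is closed.} Let $Z$ be as in the statement. By Lemma \ref{classes} there is a positive integer $M$ such that $\tilde g=g-M\psi_Z\in\W_\emptyset$. Let $f\in X$ and $u=A_gf$. Since $A_{\tilde g}$ is invertible and $A_{\tilde g}f=u+MT_{\psi_Z}f$, we have
\begin{equation}\label{apriori}
\|f\|^p\lesssim\|u\|^p+\sum_{\z\in Z}\Big\|\frac f{\z-z}\Big\|_Y^p .
\end{equation}
Fix $\z\in Z$ and $0<\e<1/2$, and let $\Lambda=\{z\in\D:1-|z|\ge\e|\z-z|\}$. Choose $R=R(\e)$ so that, for every $k$, the disk $\Delta_k=\Delta(z_k,R)$ contains $z_{k+1}$ and the set $\Lambda_k=\{z\in\Lambda:2^{-k-1}<1-|z|\le2^{-k}\}$. Put $M_k=\max_{\Delta_k}|f|$. We claim that
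\begin{equation}\label{stolz}
\Big\|\frac f{\z-z}\Big\|_Y^p\le C\e^p\|f\|^p+C_\e\sum_k2^{-ks}M_k^p,
\end{equation}
with $C$ independent of $\e$. In the Bergman case this follows by integrating separately over $\D\setminus\Lambda$ and over the sets $\Lambda_k$.

In the Hardy case, let $f^*$ be the radial maximal function, let $\xi\in\T\setminus\{\z\}$, and put $t=|\xi-\z|$. Then $\max(1-r,t/2)\le|\z-r\xi|\le t+1-r$. If $r\xi\notin\Lambda$, this gives $1-r\le2\e t$. If $r\xi\in\Lambda_k$, it gives $2^k\le y$, where $y=2/(\e t)$. Therefore
$$\int_0^1\frac{|f(r\xi)|^2}{|\z-r\xi|^2}(1-r)\,dr\le8\e^2f^*(\xi)^2+\sum_{2^k\le y}M_k^2 .$$
Comparison with a geometric series shows that
$$\Big(\sum_{2^k\le y}M_k^2\Big)^{p/2}\lesssim\sum_{2^k\le y}(2^{-k}y)^{1/2}M_k^p .$$
The integral of $(2^{-k}y)^{1/2}$ over $\{\xi:2^k\le y\}$ is $O(2^{-k}/\e)$. Together with the maximal theorem, this proves \eqref{stolz}.

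It remains to bound the sum in \eqref{stolz} in terms of $u$. Cauchy's estimates, combined with Carleson's embedding theorem in the Hardy case and subharmonicity in the Bergman case, give
\begin{equation}\label{sampling}
\sum_k2^{-ks}\max_{\Delta_k}\big(|\phi|^p+2^{-kp}|\phi'|^p\big)\le C_\e\|\phi\|^p,\qquad\phi\in X .
\end{equation}
Thus the numbers $H_n=2^{-n\gamma-n}\max_{\Delta_n}|u'|$ satisfy $\sum H_n^p\le C_\e\|u\|^p$. Let $F=e^{-g}f$. By \eqref{sampling} and \eqref{growth},
$$|F(z_n)|^p=2^{-ns}|f(z_n)|^p/W_n\to0 .$$
By \eqref{ode}, $F'=e^{-g}u'$, so the oscillation of $F$ on $\Delta_n$ is at most $C_\e W_n^{-1/p}H_n$. Summing these oscillations over $n\ge k$ and using \eqref{growth}, we obtain
$$2^{-k\gamma}M_k\le C_\e\sum_{n\ge k}(W_k/W_n)^{1/p}H_n\le C_\e\sum_{n\ge k}\theta^{(n-k)/p}H_n .$$
Convolution with a geometrically decaying sequence is bounded on $\ell^p$ for every $p>0$. Hence $\sum2^{-ks}M_k^p\le C_\e\|u\|^p$. Inserting this in \eqref{stolz} and \eqref{apriori}, and taking $\e$ small, we get $\|f\|\lesssim\|A_gf\|$.

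\emph{Sufficiency: the codimension.} We first show, by an argument going back to Shapiro \cite{Sh}, that the closure $\mathcal M$ of $e^{\tilde g}\C[z]$ in $X$ is all of $X$. Let $X_q$ denote the space $X$ with exponent $q$ in place of $p$. Since $\W_\emptyset$ is open, there is $\nu>0$ such that $e^{t\tilde g}\in X_{p(1+\nu)}$ for $0\le t\le1$. Since it is a neighbourhood of $0$, we have $e^{-\tilde g/n}\in X_{p(1+1/\nu)}$ for some positive integer $n$. Approximate $e^{-\tilde g/n}$ by polynomials in the latter space. H\"older's inequality then shows that $e^{t\tilde g}\in\mathcal M$ implies $e^{(t-1/n)\tilde g}\in\mathcal M$, for $0\le t\le1$. After $n$ steps we reach $1\in\mathcal M$, so $\mathcal M=X$.

It follows that $V=A_{\tilde g}(e^{\tilde g}\C[z])$ is dense in $X$. Let $\Pi(z)=\prod_{\z\in Z}(1-\bar\z z)^M$, so that $e^{\tilde g}=\Pi e^g$. For a polynomial $P$, define the polynomial $\tilde P$ by $\tilde P(0)=P(0)$ and $\tilde P'=\Pi P'$. By \eqref{ode},
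$$A_{\tilde g}(e^{\tilde g}P)=A_g(e^g\tilde P).$$
If $\tilde P$ vanishes on $Z$, then $\Pi$ divides $\tilde P$ and $e^g\tilde P\in X$. This imposes $\#Z$ linear conditions on $P$. Hence $V\subset A_gX+V_0$ for a subspace $V_0\subset X$ of dimension at most $\#Z$. The space $A_gX+V_0$ is closed, so it equals $X$. Thus $A_g$ is Fredholm and $\dim(X/A_gX)\le\#Z$. By \eqref{growth} and \eqref{jensen}, $w$ is not integrable over any box centred at a point of $Z$, so \eqref{codim} gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{picture}]
Since $N_*\ge0$, we have $0\in K_*(g)$. Hence $K_*(g)$ is the intersection of the half-planes $\{a:\Re(ta)\le1\}$ over all $t$ with $N_*(tg)<1$. By compactness, any neighbourhood of $K_*(g)$ contains the intersection of finitely many of them, given by $t_1,\dots,t_n$, say. By Lemma \ref{classes}, all but finitely many $\z$ satisfy $N_\z(t_jg)<1$ for every $j$. For these $\z$ the set $K_\z(g)$ lies in the finite intersection. This proves (i).

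Let $\lambda\ne0$. Then $\lambda\in D(a)$ means $\Re(a/\lambda)\ge1$, and $\lambda\in\partial D(a)$ means $\Re(a/\lambda)=1$. By Theorem \ref{resolvent} and Lemma \ref{classes}, $A_{g/\lambda}$ is invertible if and only if $\Re(a/\lambda)<1$ for all $a\in E(g)$. By Proposition \ref{fredholm} and Lemma \ref{classes}, it is Fredholm if and only if $\Re(a/\lambda)<1$ on $K_*(g)$ and, for each $\z$,
$$\max_{a\in K_\z(g)}\Re(a/\lambda)<1\qquad\text{or}\qquad\min_{a\in K_\z(g)}\Re(a/\lambda)>1 .$$
The index is then minus the number of points $\z$ of the second kind. As the sets are convex and $0\in K_*(g)$, the Fredholm condition says precisely that $\Re(a/\lambda)\neq1$ on $E(g)$. This proves (ii) and (iii) away from the origin.

It remains to check that $0\in\sigma_e(T_g)$. Suppose that $T_g$ is Fredholm. Then $g$ is not constant, so $T_g$ is injective. Its range omits the constant $1$, and so has a finite-dimensional complement $V\ne\{0\}$. The map $(f,v)\mapsto(T_g-\lambda I)f+v$ is an isomorphism of $X\oplus V$ onto $X$ for $\lambda=0$, and hence for all small $\lambda$. All small $\lambda$ then lie in $\sigma(T_g)\setminus\sigma_e(T_g)$. In particular $E(g)$ contains some $a\neq0$. But $\partial D(a)\setminus\{0\}\subset\sigma_e(T_g)$ accumulates at $0$, a contradiction.
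\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
By Theorem \ref{picture}, $r:=r(T_h)=\max_{a\in E(h)}|a|$. Let $K$ stand for $K_*$ or for any $K_\z$. Subadditivity of the support functions gives $K(g+h)\subset K(g)+K(h)$ and $K(g)\subset K(g+h)-K(h)$. Hence
$$d_H\big(K(g+h),K(g)\big)\le r,\qquad d_H\big(E(g+h),E(g)\big)\le r .$$
We have $D(a)=aD(1)$, $\partial D(a)=a\,\partial D(1)$ and $D(1)\subset\overline\D$. So $d_H(D(a),D(b))$ and $d_H(\partial D(a),\partial D(b))$ are at most $|a-b|$, and both inequalities follow from Theorem \ref{picture}(ii).

If $\dist(\lambda,\sigma_e(T_g))>r$, then $\lambda\ne0$ and $\lambda\notin\partial D(b)$ for all $b\in E(g)+r\overline\D$. Thus $\Re(b/\lambda)-1$ has constant sign on each convex set $K_\z(g)+r\overline\D$. This set contains both $K_\z(g)$ and $K_\z(g+h)$, so Theorem \ref{picture}(iii) counts the same points $\z$ for the two operators.
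\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
By inserting additional terms in the sequence, we may assume that $K_j=K_0$ for infinitely many $j$. For $j\ge1$ let $\z_j=\exp(i2^{-j})$ and $\e_j=4^{-j-1}$. The disks $B_j=\{|z-\z_j|<2^{-j-3}\}$ are pairwise disjoint, miss $[0,1]$, and have radii at least $\e_j$. Let $a_j:(0,\e_j]\to K_j$ take a constant value $a_{j,n}$ on each interval $(\e_j2^{-(n+1)^2},\e_j2^{-n^2}]$, $n\ge0$, where every point of $K_j$ is a cluster point of $(a_{j,n})_n$. Define
$$G_j(u)=\gamma\int_0^{\e_j}\frac{a_j(x)}{u+x}\,dx\quad(\Re u\ge0,\ u\ne0),\qquad g(z)=\sum_{j\ge1}G_j(1-\bar\z_jz).$$
The functions $a_j$ are uniformly bounded and $|u+x|\simeq|u|+x$. Hence, uniformly in $j$,
\begin{equation}\label{Gest}
|G_j(u)|\lesssim\e_j/|u|,\qquad|G_j'(u)|\lesssim1/|u|,\qquad G_j(u)=G_j(|u|)+O(1).
\end{equation}
In particular, the $j$-th term of $g$ is $O(2^{-j})$ outside $B_j$. Moreover, $\int_0^\infty|\Im(u+x)^{-1}|\,dx\le\pi/2$. Splitting each $a_j$ into real and imaginary parts, we obtain $g=g_1+ig_2$, where $g_1$ and $g_2$ are analytic with bounded imaginary parts. So $g\in\BMOA$.

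If $\z$ is not one of the $\z_j$, then $g$ is bounded on the radius to $\z$, and $K_\z(g)=\{0\}$. On the radius to $\z_j$ we have $g((1-u)\z_j)=G_j(u)+O(1)$. With $u=e^{-\tau}$,
$$\frac1\gamma\,\frac{d}{d\tau}G_j(e^{-\tau})=\int_0^{\e_j}a_j(x)\,\frac{u\,dx}{(u+x)^2}.$$
The probability measure $u(u+x)^{-2}dx$ on $(0,\infty)$ has mass at most $2/L$ outside $[u/L,Lu]$. So the distance from the right side to $K_j$ tends to $0$ as $\tau\to\infty$. Also, for each $a\in K_j$, the right side stays arbitrarily close to $a$ on arbitrarily long $\tau$-intervals. These two facts give $N_{\z_j}(tg)=\max_{a\in K_j}\Re(ta)$, that is, $K_{\z_j}(g)=K_j$. Since $K_0$ is repeated infinitely often, Theorem \ref{picture}(i) yields $K_0\subset K_*(g)$.

For the reverse inclusion it suffices to show that $tg\in\W_*$ whenever $\max_{a\in K_0}\Re(ta)<1$. Choose $\kappa\in(0,1)$ and $J$ such that $\Re(ta)\le\kappa$ on $K_j$ for all $j>J$. Let $Z=\{\z_1,\dots,\z_J\}$, and let $S=S(\xi,\delta)$ be $Z$-admissible. By \eqref{Gest}, the first $J$ terms of $g$ have bounded oscillation on $S$. For $j>J$ and $z\in S\setminus\{\z_j\}$, put $u=|z-\z_j|$, $v=|z_S-\z_j|$ and $\rho_j=\min(\delta,\e_j)$. Then $v\ge\delta$ and $|u-v|\le2\delta$. We claim that
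$$\Re\big(t(G_j(u)-G_j(v))\big)\le\gamma\kappa\log^+(\rho_j/u)+C.$$
If $u\ge\delta$, then $u\simeq v$ and this follows from \eqref{Gest}. If $u<\delta$, then $u<v\le3\delta$, and the left side is at most
$$\gamma\kappa\int_0^{\e_j}\Big(\frac1{u+x}-\frac1{v+x}\Big)dx\le\gamma\kappa\min\Big(\log\frac vu,\ \log\Big(1+\frac{\e_j}u\Big)\Big).$$
This proves the claim. At most two of the disks $B_j$ contain $z$ or $z_S$, and the remaining terms of $g$ contribute $O(1)$ in total. The boxes $S(\z_j,\rho_j)$ are disjoint, so
$$\big|e^{t(g(z)-g(z_S))}\big|^p\lesssim1+\sum_{j>J}\Big(\frac{\rho_j}{|z-\z_j|}\Big)^{\kappa s}1_{S(\z_j,\rho_j)}(z)$$
for $\mu$-almost every $z\in S$. As $\kappa<1$, the $j$-th term has integral $\lesssim\mu(S(\z_j,\rho_j))$. Those boxes which meet $S$ lie within $3\delta$ of $\xi$, so the integral of the right side over $S$ is $O(\delta^s)$. Hence $tg\in\W_Z$, and $K_*(g)=K_0$.

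For the last assertion, let every $K_j$ be the convex hull of $E\cup\{0\}$. Passing from $E$ to this hull does not change the union of the disks $D(a)$, because $\{a:\Re(a/\lambda)<1\}$ is convex and contains $0$.
\end{proof}

In the last proof we pass from an isoperimetric to a Sobolev inequality by the level set argument of Maz'ya and Cheeger (see \cite{Ch}, and \cite{Do} for graphs).

\begin{proof}[Proof of Theorem \ref{closed}]
We may assume that $\lambda=1$. Until the final paragraph, $X=L^{p,\alpha}_a$. Pick points $z_Q\in Q$, with $z_{Q_0}=0$. Write $W(Q)=\int_Qw\,d\mu\simeq w(z_Q)(1-|z_Q|)^s$ and $W(\E)=\sum_{Q\in\E}W(Q)$. Each cell has a bounded number of neighbours, and their weights are comparable to its own.

\emph{Necessity in} (i). Let $A_g$ be bounded below, and let $\E$ be finite with $Q_0\notin\E$. Take a smooth function $0\le\chi\le1$ which equals $1$ on $\bigcup\E$, vanishes at hyperbolic distance more than $1/4$ from this set, and satisfies $(1-|z|)|\nabla\chi|\lesssim1$. Then $\chi(0)=0$, and $\nabla\chi$ is supported within a bounded hyperbolic distance of $\bigcup\partial\E$. For a large integer $L$, put
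$$u(z)=\int_\D\frac{e^{g(v)}\bar\partial\chi(v)}{z-v}\Big(\frac{1-|v|^2}{1-\bar vz}\Big)^LdA(v),\qquad\Phi(z)=\sum_{Q\in\partial\E}|e^{g(z_Q)}|\Big(\frac{1-|z_Q|}{|1-\bar z_Qz|}\Big)^L .$$
Then $\bar\partial u=e^g\bar\partial\chi$ and $|u|\lesssim\Phi$, so $f=e^g\chi-u$ is analytic and bounded. Moreover,
\begin{equation}\label{atoms}
\int_\D\Phi^p\,d\mu\lesssim W(\partial\E).
\end{equation}
This is the usual estimate from the atomic decomposition of Bergman spaces. For $p\le1$ one integrates term by term. For $p>1$ one first applies H\"older's inequality with the weights $(1-|z_Q|)^2(1-|z|)^\nu|1-\bar z_Qz|^{-2-\nu}$, whose sum over $Q$ is bounded, where $0<\nu(p-1)<\alpha+1$.

We claim that $(1-|z|)|f'-g'f|\lesssim\Phi(z)$. Note that $\Phi\simeq\Phi(z)$ on $\Delta(z,1)$. If $\chi$ is constant on this disk, then $u$ is analytic inside it and $f'-g'f=g'u-u'$. If not, then $z$ is at a bounded distance from a cell of $\partial\E$, so $|e^g|\lesssim\Phi(z)$ and $|f|\lesssim\Phi(z)$ on the disk. In both cases the claim follows from Cauchy's estimate and the Bloch condition. Also $|f(0)|^p\lesssim\Phi(0)^p\lesssim\int\Phi^pd\mu$. By \eqref{LP} and \eqref{atoms}, $\|A_gf\|^p\lesssim W(\partial\E)$. Since $e^g=f+u$ on $\bigcup\E$, we conclude that
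$$W(\E)\lesssim\|f\|^p+W(\partial\E)\lesssim W(\partial\E).$$

\emph{Sufficiency in} (i). For a function $x\ge0$ on the cells, let $\nabla x(Q)$ be the maximum of $|x(Q)-x(Q')|$ over the neighbours $Q'$ of $Q$. Condition \eqref{iso} implies
\begin{equation}\label{sobolev}
\sum_Qx(Q)W(Q)\lesssim x(Q_0)+\sum_Q\nabla x(Q)W(Q),\qquad 0\le x\in\ell^1(W).
\end{equation}
Indeed, if $x$ has finite support and $x(Q_0)=0$, apply \eqref{iso} to $\{x>t\}$ and integrate over $t>0$. Changing the value at $Q_0$ costs $O(x(Q_0))$. The general case follows because both sides are continuous on $\ell^1(W)$.

Let $f\in X$ and $F=e^{-g}f$, and let $\omega_Q$ be the oscillation of $F$ on the union of $Q$ and its neighbours. By \eqref{ode}, subharmonicity and \eqref{LP},
$$|F(0)|^p+\sum_Q\omega_Q^pW(Q)\lesssim\|A_gf\|^p .$$
The function $x(Q)=|F(z_Q)|^p$ lies in $\ell^1(W)$, again by subharmonicity, and $\nabla x(Q)\le\e x(Q)+C_\e\omega_Q^p$ for every $\e>0$. For small $\e$, \eqref{sobolev} gives $\sum x(Q)W(Q)\lesssim\|A_gf\|^p$. Hence
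$$\|f\|^p\lesssim\sum_Q\big(x(Q)+\omega_Q^p\big)W(Q)\lesssim\|A_gf\|^p.$$

\emph{Proof of} (ii). The statement about codimensions follows from Theorem \ref{stab}, so we only need to show that $A_{g+h}$ is bounded below. In the Bergman case we use the growth condition of Limani and Nicolau \cite[Corollary 1.3]{LN}: for every $\e>0$,
\begin{equation}\label{sublinear}
p|h(z)-h(v)|\le\e\beta(z,v)+C_\e,\qquad z,v\in\D .
\end{equation}
Let us verify it for the present $p$ and $\alpha$. Every $th$, $t\in\C$, satisfies \eqref{box}. Restricting the integral to a small hyperbolic disk about $r'\xi$, we get
$$p\Re\big(t(h(r'\xi)-h(r\xi))\big)\le s\log\frac{1-r}{1-r'}+C_t,\qquad 0\le r\le r'<1,\ \xi\in\T.$$
Taking $t=\pm R,\pm iR$ with $R$ large gives \eqref{sublinear} on radii. The general case follows, since $z$ and $v$ can be joined by two radial segments and an arc of bounded hyperbolic length, with total length at most $\beta(z,v)+O(1)$.

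Following the idea of \cite[Theorem 1.1]{LN}, we replace $p\Re h$ by a function with small Lipschitz constant. Let $0<\e<1$ and
$$\phi(z)=\inf_{v\in\D}\big(p\Re h(v)+\e\beta(z,v)\big).$$
By \eqref{sublinear}, $\phi-p\Re h$ is bounded, and $\phi$ is $\e$-Lipschitz with respect to $\beta$. For a finite family $\E$ with $Q_0\notin\E$, apply \eqref{sobolev} to $x(Q)=e^{\phi(z_Q)}1_\E(Q)$. On $\E\setminus\partial\E$ we have $\nabla x\le C\e x$. Every other cell with $\nabla x\ne0$ belongs to $\partial\E$ or has a neighbour there. Therefore
$$\sum_{Q\in\E}x(Q)W(Q)\le C\e\sum_{Q\in\E}x(Q)W(Q)+C\sum_{Q\in\partial\E}x(Q)W(Q),$$
with $C$ independent of $\e$ and $\E$. Fix $\e$ so small that the first term on the right can be absorbed. Since $x(Q)W(Q)\simeq\int_Q|e^{g+h}|^pd\mu$ for $Q\in\E$, we obtain \eqref{iso} for $g+h$, and (i) applies.

Finally, let $X=H^p$. By Theorem \ref{LMthm}(ii) we can write $h=h_0+h_1$, where $h_0\in H^\infty$ and $\|T_{h_1}\|$ is so small that $A_{g+h_1}$ is bounded below. By \eqref{ode},
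$$\big(A_{g+h}(e^{h_0}f)\big)'=e^{h_0}(A_{g+h_1}f)' .$$
Since $e^{\pm h_0}$ are bounded, \eqref{LP} gives $\|A_{g+h}(e^{h_0}f)\|\simeq\|A_{g+h_1}f\|\gtrsim\|e^{h_0}f\|$ for all $f\in H^p$. Thus $A_{g+h}$ is bounded below.
\end{proof}

\end{document}
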